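\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\HH}{\mathbb{H}}

\title{Hecke algebras, minuscule weights and the ordering of energy levels in Heisenberg chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a ferromagnetic Heisenberg chain with $SU(2)$ symmetry, the lowest energy at a given total spin decreases with that spin, whatever the couplings. We determine all simple Lie algebras $\g$ and all irreducible site representations for which this ordering survives, with total spin replaced by the dominance order on highest weights. They are the symmetric powers of the defining representation of $\fsl_n$ and their duals. In every other case the ordering fails by an unbounded factor, and no other invariant two-site interaction restores it. The positive half is proved in a Hecke algebra, and extends the theorem of Nachtergaele, Ng and Starr from $U_q(\fsl_2)$ to $U_q(\fsl_n)$ and to multi-site interactions. A second classification concerns antiferromagnets. For simply laced $\g$, the Lieb--Mattis ordering holds between all comparable sectors exactly when the site representation is minuscule. This rests on a Marshall sign rule which covers the half-spin representations and the exceptional algebras $E_6$ and $E_7$.
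\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Ordering of energy levels}

Let $\g$ be a complex simple Lie algebra and let $V=V(\nu)$ be its irreducible representation with highest weight $\nu\neq0$. Write $\Omega=\sum_k t_k\otimes t^k$, where $\{t_k\}$ and $\{t^k\}$ are dual bases of $\g$ for an invariant form $(\cdot,\cdot)$ that is positive on the roots. For $\g=\fsl_2$ this is a multiple of the exchange operator $\mathbf S\cdot\mathbf S'$. Given couplings $J_1,\dots,J_{L-1}>0$, the ferromagnetic and antiferromagnetic Heisenberg chains are the operators
\begin{equation}\label{ham}
H^F=\sum_{x=1}^{L-1}J_x\big((\nu,\nu)-\Omega_{x,x+1}\big),\qquad
H^A=\sum_{x=1}^{L-1}J_x\,\Omega_{x,x+1}
\end{equation}
on $V^{\otimes L}$. Both commute with $\g$. We say that a dominant weight $\lambda$ \emph{occurs} if $V(\lambda)$ is a summand of $V^{\otimes L}$. In that case $E^F(\lambda)$ and $E^A(\lambda)$ denote the lowest eigenvalues in the corresponding isotypic component, which we call a sector.

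Sectors are compared by dominance: $\lambda>\mu$ if $\lambda-\mu$ is a non-empty sum of positive roots. We call the pair $(\g,V)$ \emph{ferromagnetically ordered} if
\begin{equation}\label{foel}
\lambda>\mu\quad\Longrightarrow\quad E^F(\lambda)<E^F(\mu)
\end{equation}
for all $L\geq2$, all positive couplings and all $\lambda,\mu$ that occur. We call it \emph{antiferromagnetically ordered} if, in the same generality,
\begin{equation}\label{aoel}
\lambda>\mu\quad\Longrightarrow\quad E^A(\lambda)>E^A(\mu).
\end{equation}

Such inequalities locate low-lying states without any need to diagonalise. For instance, (\ref{foel}) reduces the spectral gap of a ferromagnet to a one-magnon problem, whose dimension is linear in $L$. Likewise (\ref{aoel}) identifies the symmetry of the ground state of an antiferromagnet. Since the couplings are arbitrary, these conclusions apply far from the integrable cases.

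\subsection{Literature review}

For $SU(2)$ antiferromagnets on bipartite graphs, Marshall \cite{marshall} found a change of signs that makes the off-diagonal matrix elements non-positive. Lieb and Mattis \cite{lm1} deduced that the energy increases with the total spin, for spins above that of the ground state. Their `pouring principle' \cite{lm2} orders the symmetry classes of particles on a line by dominance of Young diagrams. Affleck and Lieb \cite{al} proved uniqueness of the ground state for certain $SU(n)$ chains with antisymmetric site representations. Hakobyan established (\ref{aoel}) for the defining representation of $\fsl_n$ \cite{hak04}, and later treated Hubbard chains \cite{hak10}. Ground states of chains with other classical symmetries are studied in \cite{li,hak15}.

The ferromagnetic theory is more recent. Nachtergaele, Spitzer and Starr \cite{nss} conjectured the ordering for all $SU(2)$ ferromagnets and proved it for spin $\frac12$ chains. Nachtergaele and Starr \cite{ns} covered chains of arbitrary spins. Nachtergaele, Ng and Starr \cite{nns} obtained the non-strict ordering for a cone of $U_q(\fsl_2)$-invariant interactions; see \cite{fn} for recent work on Temperley--Lieb chains. The proofs in \cite{nss,ns,nns} use bases of non-crossing arcs, which are special to rank one.

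The restriction to open chains matters, since the ordering fails on some rings \cite{sst}. On a general graph, the ferromagnet with $V=\C^n$ is, up to sign, the generator of a multi-species exclusion process. Its gap is a one-particle eigenvalue \cite{clr}, but its sectors need not be ordered by dominance \cite{ak}. Alon \cite{alon} showed that they are ordered up to a factor independent of the couplings, and conjectured a universal value for that factor.

These results leave open which symmetries and which site representations admit an ordering theorem at all. We know of no general answer in the literature, and of no ordering theorem for an exceptional Lie algebra.

\subsection{Aims and organisation of the paper}

Our first aim is to answer this question completely for ferromagnets (Theorem \ref{TF}). The obstruction is found by cutting one bond, which turns an inequality between energies into a statement about a tensor product of two irreducible representations. For the symmetric group the same test appears in \cite{alon}. Here it eliminates everything except symmetric powers, and it shows that in all other cases even an ordering up to a factor is impossible.

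For symmetric powers we write the Hamiltonian in terms of idempotents of a Hecke algebra and pass to a module in which all these idempotents have non-negative entries. For $q=1$ this amounts to transposing Young diagrams, a standard device which exchanges ferromagnets and antiferromagnets of different ranks (see \cite{gn} for a recent use). In particular, the case $V=\C^n$ of Theorem \ref{TF} is equivalent, once $n$ is allowed to vary, to the open-chain theorem of \cite{hak04}. The Hecke formulation handles all symmetric powers, all $q>0$ and multi-site interactions together (Theorem \ref{TH}), and it contains the ordering theorem of \cite{nns}.

Our second aim is the classification of antiferromagnets (Theorem \ref{TA}). We keep the Perron--Frobenius strategy of Marshall, Lieb and Mattis. The new ingredient is a sign rule built from the Frenkel--Kac cocycle \cite{fk} of the root lattice, which replaces the fermionic signs used in type $A$ in \cite{al,hak04}. This classification is complete for simply laced algebras and for $F_4$ and $G_2$. In types $B$ and $C$ it excludes all representations but one for each algebra, and we do not decide those remaining cases.

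\textbf{Organisation of the paper.}
Section \ref{s2} fixes notation and examines three chains of length three. The two classification theorems are stated in Section \ref{s3}, together with the lemmas on which they rest. Section \ref{s4} gives further results for the models on the two lists. The proofs are collected in Section \ref{s5}. The Appendix records the facts about Hecke algebras and minuscule representations that we use.

\section{Three short chains}\label{s2}

\subsection{Notation}\label{s2.1}

We write $W$ for the Weyl group, $w_0$ for its longest element, $\alpha_1,\dots,\alpha_r$ for the simple roots and $\omega_1,\dots,\omega_r$ for the fundamental weights. The root and weight lattices are $Q\subset P$, and $\nu=\sum_i\nu_i\omega_i$. Standard facts about weights can be found in \cite{hum}. In particular, a dominant $\mu\leq\lambda$ is a weight of $V(\lambda)$, and every non-zero dominant element of $Q$ is $>0$. Representations carry inner products invariant under a compact form of $\g$, so the operators (\ref{ham}) are self-adjoint.

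The Casimir operator acts on $V(\lambda)$ by $c(\lambda)=(\lambda,\lambda+2\rho)$, where $\rho=\sum_i\omega_i$. For dominant weights $\lambda>\mu$,
\begin{equation}\label{cas}
c(\lambda)-c(\mu)=(\lambda-\mu,\lambda+\mu+2\rho)>0 .
\end{equation}
On $V(\lambda)\subset V\otimes V$ the operator $\Omega$ equals $\frac12c(\lambda)-c(\nu)$. Thus both orderings always hold when $L=2$. Moreover $(\nu,\nu)-\Omega$ is non-negative, with kernel $V(2\nu)$.

For $\fsl_n$ we label sectors by partitions of a fixed integer with at most $n$ rows. The order on weights then becomes the usual dominance order $\trianglerighteq$ on partitions. We write $\lambda'$ for the transpose of $\lambda$, and $\tau$ for the flip of two tensor factors.

\subsection{The defining representation of $\fsl_n$}

Take $V=\C^n$ with $n\geq3$, and $L=3$. Then $H^F=J_1(1-\tau_{12})+J_2(1-\tau_{23})$. Its eigenvalues in the sectors $(3)$, $(2,1)$ and $(1,1,1)$ are
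\[
0,\qquad J_1+J_2\pm\sqrt{J_1^2-J_1J_2+J_2^2},\qquad 2(J_1+J_2).
\]
Both the lowest and the highest eigenvalue increase along this list. Since $H^A$ is a constant minus $H^F$, both (\ref{foel}) and (\ref{aoel}) hold.

\subsection{The vector representation of $\fso_N$}

Take $V=\C^N$ with $N\geq7$, and normalise so that $(\nu,\nu)=1$. Then $\Omega=\tau-K$, where $K$ contracts two indices and replaces them by the invariant tensor $\delta$. The sector $\Lambda^3V\subset V^{\otimes3}$ dominates the sector $V$, and $H^F$ acts on it by $2(J_1+J_2)$. For $0\neq v\in V$, the tensor
\[
\phi_{abc}=\delta_{ab}v_c+\delta_{bc}v_a-(N+1)\delta_{ac}v_b
\]
lies in the sector $V$ and is annihilated by $K_{12}$ and $K_{23}$. It is not antisymmetric, so its mean energy is below $2(J_1+J_2)$. Hence (\ref{foel}) fails for every choice of couplings.

\subsection{The symmetric square for $\fsl_3$}\label{s2.4}

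Take $V=\Sym^2\C^3$ and consider $H^A$ with $L=3$ and $J_2=0$. The first two sites minimise their energy in the representation $(2,2)$. By Pieri's rule the ground space is
\[
(2,2)\otimes(2)=(4,2)\oplus(3,2,1)\oplus(2,2,2).
\]
The sector $(3,3)$ occurs in $V^{\otimes3}$ but is missing here. Therefore $E^A(4,2)<E^A(3,3)$ for all small $J_2>0$, although $(4,2)\triangleright(3,3)$. Both sectors dominate the singlet $(2,2,2)$. In contrast, an $SU(2)$ chain of even length is ordered above the singlet for every spin \cite{lm1}.

\section{Classifications of ordered chains}\label{s3}

\subsection{Ferromagnets}

\begin{theorem}\label{TF}
The pair $(\g,V)$ is ferromagnetically ordered if and only if, for some $n\geq2$ and $p\geq1$,
\begin{equation}\label{listF}
\g\cong\fsl_n\qquad\mbox{and}\qquad V\cong\Sym^p\C^n\ \mbox{ or }\ (\Sym^p\C^n)^* .
\end{equation}
In these cases the lowest level of $H^F$ in each sector consists of a single irreducible multiplet.
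\end{theorem}

Sufficiency will follow from Theorem \ref{TH} below. Necessity follows from two lemmas. The first recognises the list (\ref{listF}) from the lowest weight of $V$.

\begin{lemma}\label{depth}
Suppose that $\nu_i>0$ and that the coefficient of $\alpha_i$ in $\nu-w_0\nu$ is at most $\nu_i$. Then $(\g,V)$ is in the list (\ref{listF}).
\end{lemma}

The second produces an inversion of levels for a general interaction.

\begin{lemma}\label{invert}
Suppose that $(\g,V)$ is not in the list (\ref{listF}). For every sufficiently large $L$ there are weights $\lambda>\mu$ occurring in $V^{\otimes L}$ with the following property. Let $h\geq0$ be any $\g$-invariant operator on $V\otimes V$ with kernel $V(2\nu)$, and let $E(\cdot)$ be the lowest levels of $\sum_xJ_xh_{x,x+1}$. Then, for fixed $J_1,\dots,J_{L-2}>0$,
\[
E(\mu)/E(\lambda)\longrightarrow0\qquad\mbox{as }J_{L-1}\downarrow0 .
\]
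\end{lemma}

Every invariant self-adjoint interaction which satisfies (\ref{foel}) on two sites has the form allowed in Lemma \ref{invert}, after the addition of a constant. So the list (\ref{listF}) cannot be enlarged by changing the interaction.

\subsection{Antiferromagnets}

A dominant weight $\nu\neq0$ is \emph{minuscule} if there is no dominant weight below it. Equivalently, the weights of $V$ form the single orbit $W\nu$. The algebra $\g$ is \emph{simply laced} if all its roots have the same length.

\begin{theorem}\label{TA}
If $(\g,V)$ is antiferromagnetically ordered, then $\nu$ is minuscule. For simply laced $\g$ the converse holds, and the lowest level of $H^A$ in each sector consists of a single irreducible multiplet. The ordered pairs with $\g$ simply laced are therefore
\[
\begin{array}{lll}
\fsl_n & \Lambda^k\C^n, & 1\leq k\leq n-1,\\
\fso_{2m} & \mbox{the vector and the two half-spin representations}, & m\geq4,\\
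E_6 & \mbox{the two representations of dimension }27, &\\
E_7 & \mbox{the representation of dimension }56. &
\end{array}
\]
\end{theorem}

The proof treats all four rows together. In the next two lemmas $\g$ is simply laced, $(\alpha,\alpha)=2$ for every root, and $\nu$ is minuscule. Then $(\alpha,a)\in\{-1,0,1\}$ for all roots $\alpha$ and all $a\in W\nu$. The Appendix gives an orthonormal weight basis $\{v_a\}_{a\in W\nu}$ of $V$ and root vectors $X_\alpha$ such that
\begin{equation}\label{omega}
\Omega=D+\sum_{\alpha}X_\alpha\otimes X_\alpha^*,\qquad D(v_a\otimes v_b)=(a,b)\,v_a\otimes v_b,
\end{equation}
where the sum runs over all roots.

A \emph{configuration} is a sequence $\av=(a_1,\dots,a_L)$ in $W\nu$, and $v_\av=v_{a_1}\otimes\dots\otimes v_{a_L}$. Suppose that $(\alpha,a_x)=-1$ and $(\alpha,a_y)=1$. The \emph{exchange} of $\alpha$ at $(x,y)$ replaces $a_x$ by $a_x+\alpha$ and $a_y$ by $a_y-\alpha$. It reflects both entries, preserves $\sum_za_z$, and is undone by the exchange of $-\alpha$. The operator $X_\alpha^{(x)}X_\alpha^{(y)*}$ annihilates $v_\av$ unless this exchange is possible.

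\begin{lemma}\label{sign}
There are signs $s(\av)=\pm1$ such that the basis $u_\av=s(\av)v_\av$ has the following property. If $x<y$ and $\av'$ is obtained from $\av$ by the exchange of $\alpha$ at $(x,y)$, then
\begin{equation}\label{marshall}
X_\alpha^{(x)}X_\alpha^{(y)*}\,u_\av=-(-1)^{\sum_{x<z<y}(\alpha,a_z)}\,u_{\av'} .
\end{equation}
\end{lemma}

\begin{lemma}\label{connect}
Any two configurations with the same sum are joined by a sequence of exchanges at neighbouring sites.
\end{lemma}

\section{The ordered models}\label{s4}

\subsection{Symmetric powers and the Hecke algebra}\label{s4.1}

Fix $q>0$ and a standard basis $\{v_a\}$ of $\C^n$. Let $\sigma$ be the orthogonal projection on $\C^n\otimes\C^n$ which fixes each $v_a\otimes v_a$ and, for $a<b$, acts on the pair $(v_a\otimes v_b,\,v_b\otimes v_a)$ by
\begin{equation}\label{sigma}
\frac1{q+q^{-1}}\begin{pmatrix}q&1\\1&q^{-1}\end{pmatrix}.
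\end{equation}
Its copies $\sigma_1,\dots,\sigma_{N-1}$ on neighbouring factors of $(\C^n)^{\otimes N}$ represent the Hecke algebra $\HH_N$, and they commute with $U_q(\fsl_n)$. For an interval $I\subset\{1,\dots,N\}$, let $e_I\in\HH_N$ be the $q$-symmetriser. It acts as the orthogonal projection on the vectors fixed by every $\sigma_j$ with $\{j,j+1\}\subset I$.

Divide $\{1,\dots,N\}$ into consecutive blocks $B_1,\dots,B_L$ of sizes $p_1,\dots,p_L\geq1$, where $L\geq2$, and put $e=\prod_xe_{B_x}$. The range of $e$ is the state space of a chain whose site $x$ carries the $p_x$-th $q$-symmetric power of $\C^n$. On this space consider
\begin{equation}\label{hecke}
H=\sum_IJ_I\;e(1-e_I)e,\qquad J_I\geq0,
\end{equation}
where $I$ runs over all intervals. Let $E(\lambda)$ be its lowest eigenvalue in the sector $\lambda$.

\begin{theorem}\label{TH}
Let $\lambda\triangleright\mu$ be two sectors that occur.

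(i) For any block sizes and any $J_I\geq0$, we have $E(\lambda)\leq E(\mu)$.

(ii) Suppose that all blocks have the same size, and that $J_I>0$ for each of the $L-1$ two-point intervals joining consecutive blocks. Then $E(\lambda)<E(\mu)$, and the lowest level in every sector is a single multiplet.
\end{theorem}

When $n=2$ and $I$ consists of one block and part of a neighbouring block, the operators $ee_Ie$ are, up to normalisation, the cascade operators of \cite{nns}. So part (i) extends the ordering theorem of that paper to all $n$, and to interactions involving any number of consecutive sites.

The hypothesis on block sizes in (ii) cannot simply be dropped. Take $q=1$, $n=3$ and sizes $(1,2,1)$. In both sectors $(2,2)$ and $(2,1,1)$, each pair of neighbouring sites is forced into the representation $(2,1)$. Their Heisenberg energies therefore coincide.

The theorem also has a probabilistic reading. Fix the number of tensor factors carrying each letter $1,\dots,n$, with at least two letters present. On the span of these words each $e_I$ has non-negative entries and fixes the positive vector $w\mapsto q^{-\inv(w)}$, where $\inv$ counts inversions. Hence $-H$ is conjugate to the generator of a reversible multi-species particle system. Blocks of size one and two-point intervals give the asymmetric exclusion process with bond-dependent rates. Every partition other than $(N)$ is dominated by $(N-1,1)$. By part (i) and fact (H2) of the Appendix, the spectral gap is therefore $E(N-1,1)$, the gap of a single particle, whatever the numbers of particles and species.

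\subsection{Minuscule rings}

In the space of weight zero, the sign in (\ref{marshall}) is also favourable for a bond joining the two ends of the chain. This gives the following version of the theorems of Lieb, Schultz and Mattis \cite{lsm} and of Affleck and Lieb \cite{al}.

\begin{theorem}\label{TR}
Let $\g$ be simply laced, let $\nu$ be minuscule, and let $L\geq3$ satisfy $L\nu\in Q$. For any $J_1,\dots,J_L>0$, the ring Hamiltonian $H^A+J_L\Omega_{1,L}$ has a unique ground state, and this state is a singlet. If all $J_x=1$, the gap above it is at most $C/L$, where $C$ depends only on $\g$ and $\nu$.
\end{theorem}

The condition on $L$ says that a singlet can occur. For $E_6$ it means that $3$ divides $L$, and for $E_7$ that $L$ is even.

\subsection{Two undecided families}

Outside the simply laced case, the minuscule representations are the defining representation of $\fsp_{2m}$ and the spin representation of $\fso_{2m+1}$, for $m\geq2$. We do not know whether they are antiferromagnetically ordered.

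Our method meets a real obstacle here. For $\fsp_{2m}$ with $(\nu,\nu)=1$, one has $\Omega=\tau-|\eta\rangle\langle\eta|$, where $\eta=\sum_{a=1}^m(v_a\otimes v_{-a}-v_{-a}\otimes v_a)$. Along the cycle
\[
(1,-1,1)\to(2,-2,1)\to(2,1,-2)\to(1,2,-2)\to(1,-1,1)
\]
the entries of $-H^A$ have signs $+,-,-,-$. Their product is negative, so no choice of phases for the weight basis makes them all positive.

\section{Proofs}\label{s5}

We use the Perron--Frobenius theorem in the following form. A real symmetric matrix with non-positive off-diagonal entries has a non-negative eigenvector for its lowest eigenvalue. If the graph of its non-zero off-diagonal entries is connected, this eigenvalue is simple and the eigenvector is strictly positive.

\subsection{Proof of Lemma \ref{depth}}

Every weight $a$ of $V$ satisfies $a\geq w_0\nu$. So the coefficient of $\alpha_i$ in $\nu-a$ is at most $\nu_i$ for all weights $a$.

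Apply this to $a=\nu-\langle\nu,\theta^\vee\rangle\theta$, the reflection of $\nu$ in the highest root $\theta$. All coefficients of $\theta$ in the simple roots, and of $\theta^\vee$ in the simple coroots, are at least one. Hence
\[
\nu_i\geq\langle\nu,\theta^\vee\rangle\geq\sum_j\nu_j,
\]
and $\nu=p\omega_i$ with $p=\nu_i$.

Let $b\in W\omega_i$ be different from $\omega_i$, and let $k\in\Z$ be the coefficient of $\alpha_i$ in $\omega_i-b$. Since $|b|=|\omega_i|$,
\[
|\omega_i-b|^2=2(\omega_i,\omega_i-b)=k\,(\alpha_i,\alpha_i),
\]
so $k\geq1$. On the other hand $pb$ is a weight of $V$, which gives $pk\leq p$. Thus $k=1$. As $W$ acts transitively on $W\omega_i$, all distances between distinct points of this orbit are equal.

The orbit is therefore the vertex set of a regular simplex. Its centroid is zero and it spans the $r$-dimensional weight space, because $W$ acts irreducibly. So it has $r+1$ vertices. A reflection preserving a regular simplex transposes two vertices and fixes the others. A transitive group generated by transpositions is the full symmetric group. Consequently the roots are parallel to the edges of the simplex and form one $W$-orbit, so the root system is $A_r$. Finally $\binom{r+1}{i}=|W\omega_i|=r+1$ forces $i=1$ or $i=r$. \qed

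\subsection{Proof of Lemma \ref{invert}}

\textit{The ground space of an uncut chain.}
We first check, by Kostant's Casimir argument, that on $V^{\otimes m}$
\begin{equation}\label{cartan}
\bigcap_{x=1}^{m-1}\ker h_{x,x+1}=V(m\nu).
\end{equation}
The left side is $\g$-invariant and contains the $m$-th tensor power of a highest weight vector, so it contains $V(m\nu)$. Conversely, let $\psi$ belong to the left side. Then $\Omega_{x,x+1}\psi=(\nu,\nu)\psi$. Also $\psi$ is a symmetric tensor, because $V(2\nu)\subset\Sym^2V$. Hence $\Omega_{x,y}\psi=(\nu,\nu)\psi$ for all $x\neq y$. The total Casimir operator then acts on $\psi$ by
\[
m\,c(\nu)+m(m-1)(\nu,\nu)=c(m\nu).
\]
By (\ref{cas}), $\psi\in V(m\nu)$.

\textit{The choice of $\lambda$.}
Put $L=m+1$. Fix $i$ with $\nu_i>0$, and set
\[
k=\nu_i+1,\qquad\lambda=L\nu-k\alpha_i .
\]
Let $v$ be a highest weight vector of $V$ and let $f_i$ be the lowering operator for $\alpha_i$. Then $f_iv\otimes v-v\otimes f_iv$ is a non-zero highest weight vector of weight $2\nu-\alpha_i$. The tensor product of $k$ copies of it with $L-2k$ copies of $v$ shows that $\lambda$ occurs whenever $L\geq2k$.

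Every highest weight of $V(m\nu)\otimes V$ has the form $m\nu+a$, with $a$ a weight of $V$. But $\nu-k\alpha_i$ is not a weight of $V$, since the $\alpha_i$-string through $\nu$ ends at $\nu-\nu_i\alpha_i$. Therefore
\begin{equation}\label{absent}
V(\lambda)\not\subset V(m\nu)\otimes V .
\end{equation}

\textit{The choice of $\mu$.}
The stabiliser of $\nu$ in $W$ is generated by the simple reflections $s_j$ with $\nu_j=0$. Choose $u$ in it so that $a=uw_0\nu$ satisfies $\langle a,\alpha_j^\vee\rangle\geq0$ for all these $j$. For large $m$ the weight
\[
\mu=m\nu+a=u(m\nu+w_0\nu)
\]
is then dominant. The theorem of Parthasarathy, Ranga Rao and Varadarajan \cite{prv} states that $V(\kappa)\otimes V(\kappa')$ contains the irreducible representation whose highest weight is the dominant conjugate of $\kappa+w_0\kappa'$. Hence
\begin{equation}\label{present}
V(\mu)\subset V(m\nu)\otimes V\subset V^{\otimes L}.
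\end{equation}

The element $u$ changes a weight only by multiples of roots $\alpha_j$ with $j\neq i$. So $\nu-a$ and $\nu-w_0\nu$ have the same coefficient of $\alpha_i$, and by Lemma \ref{depth} this coefficient is at least $k$. The other coefficients of $\nu-a$ are non-negative. Thus $\lambda-\mu=\nu-a-k\alpha_i$ is a sum of simple roots. It is non-zero by (\ref{absent}) and (\ref{present}), so $\lambda>\mu$.

\textit{Conclusion.}
When $J_{L-1}=0$, the kernel of the Hamiltonian is $V(m\nu)\otimes V$ by (\ref{cartan}). Hence $E(\mu)=0<E(\lambda)$ at this point. Both levels depend continuously on $J_{L-1}$. \qed

\subsection{Proof of Lemma \ref{sign}}

We use the cocycle $\varepsilon$ and the formula (\ref{X}) from the Appendix. Write $c_z=a_z-\nu\in Q$ and define
\[
s(\av)=\prod_{z<z'}\varepsilon(c_z,c_{z'})\,(-1)^{(\nu,c_{z'})}.
\]
By (\ref{X}) and $\varepsilon(\alpha,\alpha)=-1$,
\begin{equation}\label{amp}
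X_\alpha^{(x)}X_\alpha^{(y)*}v_\av=\varepsilon(\alpha,c_x)\,\varepsilon(\alpha,c_y-\alpha)\,v_{\av'}
=-\varepsilon(\alpha,c_x)\,\varepsilon(\alpha,c_y)\,v_{\av'} .
\end{equation}

The exchange replaces $c_x$ by $c_x+\alpha$ and $c_y$ by $c_y-\alpha$. We compute $s(\av)s(\av')$ by grouping the pairs of sites that contain $x$ or $y$.

A site $z<x$ or $z>y$ forms one pair with $x$ and one with $y$. The changes in these two factors cancel, because $\varepsilon$ is bimultiplicative.

A site with $x<z<y$ contributes, by (\ref{eps}),
\[
\varepsilon(\alpha,c_z)\,\varepsilon(c_z,\alpha)\,(-1)^{(\nu,\alpha)}=(-1)^{(\alpha,a_z)} .
\]

The pair $(x,y)$ contributes $-\varepsilon(\alpha,c_y)\,\varepsilon(c_x,\alpha)\,(-1)^{(\nu,\alpha)}$. The product of this sign with the coefficient in (\ref{amp}) is
\[
\varepsilon(\alpha,c_x)\,\varepsilon(c_x,\alpha)\,(-1)^{(\nu,\alpha)}=(-1)^{(\alpha,a_x)}=-1 .
\]
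Multiplying these contributions gives (\ref{marshall}). \qed

\subsection{Proof of Lemma \ref{connect}}

For distinct $a,b\in W\nu$ there is a root $\alpha$ with $(\alpha,a)=-1$ and $(\alpha,b)=1$. Otherwise no root takes opposite signs on $a$ and $b$, and a closed Weyl chamber containing $a+b$ contains both $a$ and $b$. This is impossible, since a closed chamber meets each orbit once.

First allow exchanges at arbitrary pairs of sites. Let $\av\neq\bv$ have the same sum. Choose $x$ with $a_x\neq b_x$, and a root $\alpha$ with $(\alpha,a_x)=-1$ and $(\alpha,b_x)=1$. Since the sums agree, there is $y\neq x$ with $(\alpha,a_y-b_y)\geq1$. Then $(\alpha,a_y)=1$ or $(\alpha,b_y)=-1$. In the first case exchange $\alpha$ at $(x,y)$ in $\av$. Otherwise exchange $-\alpha$ at $(x,y)$ in $\bv$.

Either operation adds $\alpha$ to $a_x-b_x$ and subtracts $\alpha$ from $a_y-b_y$. It therefore changes $\sum_z|a_z-b_z|^2$ by
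\[
2(\alpha,a_x-b_x)-2(\alpha,a_y-b_y)+4\leq-2 .
\]
After finitely many steps the two configurations coincide. Exchanges are reversible, so $\av$ and $\bv$ are joined.

For $L=2$ this shows that $(a,b)$ is joined to $(b,a)$. Hence, for any $L$, exchanges at neighbouring sites can permute the entries arbitrarily. An exchange at distant sites can then be performed by bringing the two entries together, exchanging, and moving them back. \qed

\subsection{Proof of Theorems \ref{TH} and \ref{TF}}

We use the facts (H1)--(H4) from the Appendix. By (H1), $E(\lambda)$ is the lowest eigenvalue of the element $H\in\HH_N$ on $eS^\lambda$. We may therefore compute it in any module containing $S^\lambda$.

\textit{A module with non-negative generators.}
Let $M$ be the span of the words of length $N$ in which each letter $c\in\{1,\dots,\lambda_1\}$ appears $\lambda'_c$ times. Start from the action (\ref{sigma}) on $M$, twist it by the automorphism $\sigma_j\mapsto1-\sigma_j$, and multiply each basis word $w$ by $(-1)^{\inv(w)}$. In the resulting action, $\sigma_j$ annihilates the words with $w_j=w_{j+1}$. On a pair of words $(\cdots ab\cdots,\ \cdots ba\cdots)$ with $a<b$ in positions $j,j+1$, it acts by
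\begin{equation}\label{twisted}
\frac1{q+q^{-1}}\begin{pmatrix}q^{-1}&1\\1&q\end{pmatrix}.
\end{equation}
Each $\sigma_j$ is thus a symmetric matrix with non-negative entries. By (H2) and (H4), and since transposition reverses dominance,
\begin{equation}\label{decomp}
M\cong S^\lambda\oplus\bigoplus_{\mu\triangleleft\lambda}K_{\mu'\lambda'}\,S^\mu,\qquad\mbox{with all }K_{\mu'\lambda'}>0 .
\end{equation}

By (\ref{twisted}), a vector $f$ is fixed by $\sigma_j$ exactly when it vanishes on words with $w_j=w_{j+1}$ and satisfies $f(\cdots ba\cdots)=qf(\cdots ab\cdots)$ for $a<b$. This determines $e_I$. Group the words into classes under rearrangement of the letters in $I$. If a letter is repeated in $I$, then $e_I$ vanishes on the class. Otherwise $e_I$ acts on the class as the rank one projection onto the positive vector $q^{\inv(w)}$. In particular every $e_I$ has non-negative entries.

It follows that $eM$ has an orthonormal basis $\{u_A\}$ of non-negative vectors with disjoint supports. Here $A=(A_1,\dots,A_L)$ lists the sets of letters in the blocks, so $|A_x|=p_x$ and the letter $c$ belongs to $\lambda'_c$ of the sets. The off-diagonal entries of $H$ in this basis are $-\sum_IJ_I\langle u_{A'},e_Iu_A\rangle\leq0$.

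\textit{A positive vector in $S^\lambda$.}
Let $e_\lambda$ be the product of the symmetrisers of consecutive intervals of lengths $\lambda_1,\lambda_2,\dots$. By (H3) it annihilates $S^\mu$ for $\mu\triangleleft\lambda$, so $e_\lambda M\subset S^\lambda$. Apply it to the word
\[
(1,2,\dots,\lambda_1)\,(1,2,\dots,\lambda_2)\cdots,
\]
which has no repeated letter in any of these intervals. The result is a non-zero, non-negative vector in $S^\lambda$. By (\ref{twisted}), a high power of $1+\sum_j\sigma_j$ has strictly positive entries. Applying this power, we obtain $\xi\in S^\lambda$ with all coordinates strictly positive.

\textit{Part (i).}
Let $\psi$ be a non-negative eigenvector for the lowest eigenvalue of $H$ on $eM$. Since $\langle\psi,\xi\rangle>0$, its orthogonal projection onto $S^\lambda$ is non-zero. This projection commutes with $\HH_N$. So the lowest eigenvalue on $eM$ is attained in $eS^\lambda$, and equals $E(\lambda)$. By (\ref{decomp}), $E(\mu)$ is also an eigenvalue on $eM$. Hence $E(\lambda)\leq E(\mu)$.

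\textit{Part (ii).}
Let all blocks have size $p$. Suppose that $A'$ arises from $A$ by interchanging a letter $c\in A_x\setminus A_{x+1}$ with a letter $d\in A_{x+1}\setminus A_x$. Let $j$ be the last position of $B_x$. The support of $u_A$ contains a word with $c,d$ in positions $j,j+1$, so $\langle u_{A'},\sigma_ju_A\rangle>0$. The corresponding entry of $H$ is strictly negative.

If $\lambda_1=p$ there is only one $A$. If $\lambda_1>p$, the $p$-subsets of $\{1,\dots,\lambda_1\}$ are the weights of the minuscule representation $\Lambda^p\C^{\lambda_1}$, and the interchanges above are its exchanges at neighbouring sites. By Lemma \ref{connect} they connect all the $A$. In both cases the lowest eigenvalue $E(\lambda)$ of $H$ on $eM$ is simple. It is therefore simple on $eS^\lambda$, and it is not attained on any $eS^\mu$ with $\mu\triangleleft\lambda$. This proves Theorem \ref{TH}.

\textit{Proof of Theorem \ref{TF}.}
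Necessity is Lemma \ref{invert} with $h=(\nu,\nu)-\Omega$. For sufficiency, take $q=1$ and blocks of size $p$, and use the trace form on $\fsl_n$. On $\C^n\otimes\C^n$ we have $\Omega=\tau-1/n$ and $\sigma=(1+\tau)/2$. The operator $\Omega_{x,x+1}$ between two blocks is a sum of $p^2$ such terms, all with the same compression to the range of $e$. Since $(\nu,\nu)=p^2(1-1/n)$,
\[
(\nu,\nu)-\Omega_{x,x+1}=2p^2\,e(1-\sigma_{px})e .
\]
Theorem \ref{TH}(ii) now gives the result for $\Sym^p\C^n$. The dual case follows by applying the diagram automorphism of $\fsl_n$, which preserves $\Omega$ and the order on weights. \qed

\subsection{Proof of Theorem \ref{TA}}\label{s5.6}

\textit{Sufficiency.}
Let $\g$ be simply laced and $\nu$ minuscule. Fix an occurring weight $\mu$, and let $\mathcal V_\mu$ be the span of the $u_\av$ with $\sum_xa_x=\mu$. By (\ref{omega}) and Lemma \ref{sign}, the off-diagonal entry of $H^A$ for an exchange at $(x,x+1)$ is $-J_x$, and all other off-diagonal entries vanish. By Lemma \ref{connect}, the lowest eigenvalue on $\mathcal V_\mu$ is simple, with a strictly positive eigenvector $\psi$.

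We claim that $\psi$ is a highest weight vector. Fix a simple root $\alpha$ and put $X=\sum_xX_\alpha^{(x)}$. The subspace $\mathcal V_\mu\cap\ker X$ is invariant under the self-adjoint operator $H^A$. So $\psi$ either lies in it or is orthogonal to it. It suffices to find a non-zero, non-negative vector in this subspace.

Take a configuration $\av$ with sum $\mu$. Let $x_1<\dots<x_\ell$ be the sites at which $(\alpha,a_x)\neq0$, and let $t$ be the number of them at which $(\alpha,a_x)=-1$. Then $\ell-2t=(\alpha,\mu)\geq0$. By exchanges of $\alpha$ we may arrange that the value $-1$ is taken exactly at $x_1,x_3,\dots,x_{2t-1}$. Define
\[
\phi=\prod_{j=1}^t\Big(1-X_\alpha^{(x_{2j-1})}X_\alpha^{(x_{2j})*}\Big)u_\av .
\]
The weights strictly between $x_{2j-1}$ and $x_{2j}$ are orthogonal to $\alpha$. By Lemma \ref{sign}, $\phi$ is therefore a sum of $2^t$ basis vectors, each with coefficient $+1$.

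For one of the pairs $(x,y)=(x_{2j-1},x_{2j})$, we have $X_\alpha^{(y)}u_\av=0$, $X_\alpha^{(y)}X_\alpha^{(y)*}u_\av=u_\av$ and $(X_\alpha^{(x)})^2=0$. Hence
\[
\big(X_\alpha^{(x)}+X_\alpha^{(y)}\big)\big(1-X_\alpha^{(x)}X_\alpha^{(y)*}\big)u_\av=0 .
\]
At every unpaired site $z$ we have $(\alpha,a_z)\geq0$, so $X_\alpha^{(z)}u_\av=0$. Operators at different sites commute, so $X\phi=0$. This proves the claim.

Thus $\psi$ lies in the sector $\mu$. Every multiplet of that sector meets $\mathcal V_\mu$, so the eigenvalue of $\psi$ is $E^A(\mu)$, and only one multiplet attains it. If $\lambda>\mu$ occurs, then $\mu$ is a weight of $V(\lambda)$. So $E^A(\lambda)$ has an eigenvector in $\mathcal V_\mu$ orthogonal to $\psi$, and $E^A(\lambda)>E^A(\mu)$.

\textit{Necessity.}
Now let $\g$ be arbitrary, and suppose that there is a dominant weight $\kappa<\nu$. We first find $L\geq2$ such that
\begin{equation}\label{lengths}
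V(0)\subset V^{\otimes L}\qquad\mbox{and}\qquad V(\kappa)\subset V^{\otimes(L+1)} .
\end{equation}
Let $U$ be an irreducible summand of $V(\kappa)\otimes V^*$, so that $V(\kappa)\subset U\otimes V$. Since $\kappa-\nu\in Q$, both $U$ and $V\otimes V^*$ are representations of the compact adjoint group. The second is faithful and self-dual, and it contains the trivial representation.

Every irreducible representation of a compact Lie group occurs in a tensor power of any faithful self-dual one \cite[III.4.4]{btd}. So $(V\otimes V^*)^{\otimes k}$ contains both $U$ and $V(0)$ for some $k\geq1$. With $d=\dim V$ we have $V^*\cong\Lambda^{d-1}V$, and hence $V\otimes V^*\subset V^{\otimes d}$. Thus $L=kd$ satisfies (\ref{lengths}).

Assume that $(\g,V)$ is antiferromagnetically ordered. All weights of $V^{\otimes L}$ lie in $Q$, so every non-trivial sector dominates the trivial one. The ground space of the chain of length $L$ with unit couplings therefore consists of singlets. Attach one more site with $J_L=0$. The new ground space is a sum of copies of $V$, so $E^A(\nu)<E^A(\kappa)$. This inequality persists for small $J_L>0$, contradicting (\ref{aoel}). \qed

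\subsection{Proof of Theorem \ref{TR}}

Write $H$ for the ring Hamiltonian. Since $L\nu\in Q$, every irreducible summand of $V^{\otimes L}$ meets $\mathcal V_0$. For an exchange at $(1,L)$ in a configuration of sum zero,
\[
\sum_{1<z<L}(\alpha,a_z)=-(\alpha,a_1)-(\alpha,a_L)=0 .
\]
By Lemma \ref{sign}, the additional bond also has non-positive off-diagonal entries on $\mathcal V_0$. The sufficiency argument of Section \ref{s5.6} now applies with $\mu=0$. It shows that the lowest eigenvalue on $\mathcal V_0$ is simple and that its unit eigenvector $\psi$ is a singlet. Hence $\psi$ is the only ground state.

For the gap we use the twist of \cite{lsm,al}. A minuscule weight is not in $Q$, and $Q$ is the lattice dual to $P$. So there is $\zeta\in P$ with $(\zeta,\nu)\notin\Z$. Define a unitary operator by
\[
Uv_\av=\exp\Big(\frac{2\pi i}{L}\sum_{x=1}^Lx\,(\zeta,a_x)\Big)v_\av .
\]
An exchange of $\alpha$ across a bond changes this phase by a factor $\exp(\pm2\pi i(\zeta,\alpha)/L)$. This includes the bond $(1,L)$, because $(\zeta,\alpha)\in\Z$. Therefore $\frac12(U^*HU+UHU^*)-H$ is a sum of $L$ two-site operators whose entries are $O(L^{-2})$. One of the vectors $U\psi$ and $U^*\psi$ thus has mean energy at most $C/L$ above that of $\psi$.

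Let $T$ be the cyclic shift of the tensor factors. When all $J_x=1$, the vector $\psi$ is an eigenvector of $T$ by uniqueness. On $\mathcal V_0$, conjugation by $T$ multiplies $U$ by the scalar $\exp(\pm2\pi i(\zeta,\nu))\neq1$, since $(\zeta,a_x)-(\zeta,\nu)\in\Z$ for every $x$. So $U\psi$ and $U^*\psi$ are eigenvectors of $T$ with eigenvalues different from that of $\psi$. Both are orthogonal to $\psi$, and the variational principle completes the proof. \qed

\appendix
\section{Appendix}

We record (i) the representation theory of the Hecke algebra used above, and (ii) an explicit form of the minuscule representations.

\textit{Hecke algebras.}
For $q>0$, the algebra $\HH_N$ is generated by idempotents $\sigma_1,\dots,\sigma_{N-1}$. They commute when their indices differ by at least two, and they satisfy
\[
\sigma_j\sigma_{j+1}\sigma_j-\frac{\sigma_j}{(q+q^{-1})^2}=\sigma_{j+1}\sigma_j\sigma_{j+1}-\frac{\sigma_{j+1}}{(q+q^{-1})^2}.
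\]
The usual braid generators are $(q+q^{-1})\sigma_j-q^{-1}$. The algebra is semisimple. Its irreducible modules $S^\lambda$ are labelled by the partitions of $N$, with every $\sigma_j$ acting as $1$ on $S^{(N)}$. The Kostka number $K_{\lambda\kappa}$ is positive exactly when $\lambda$ dominates the decreasing rearrangement of $\kappa$, and $K_{\lambda\lambda}=1$. The following facts are standard; see \cite{jimbo} for the first and \cite{mathas} for the others.
\begin{itemize}
\item[(H1)] Under $U_q(\fsl_n)$ and $\HH_N$, the space $(\C^n)^{\otimes N}$ decomposes as $\bigoplus_\lambda V(\lambda)\otimes S^\lambda$, the sum running over the partitions of $N$ with at most $n$ rows.
\item[(H2)] The span of the words in which each letter $c$ appears $\kappa_c$ times is isomorphic to $\bigoplus_\lambda K_{\lambda\kappa}S^\lambda$.
\item[(H3)] If $e_\kappa$ is the product of the symmetrisers of consecutive intervals of lengths $\kappa_1,\kappa_2,\dots$, then $\dim e_\kappa S^\lambda=K_{\lambda\kappa}$.
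\item[(H4)] The map $\sigma_j\mapsto1-\sigma_j$ is an automorphism of $\HH_N$, and twisting by it turns $S^\lambda$ into $S^{\lambda'}$.
\end{itemize}

\textit{Minuscule representations.}
Let $\g$ be simply laced, with $(\alpha,\alpha)=2$ for all roots. There is a bimultiplicative map $\varepsilon:Q\times Q\to\{\pm1\}$ such that
\begin{equation}\label{eps}
\varepsilon(\beta,\beta)=(-1)^{(\beta,\beta)/2},\qquad\varepsilon(\beta,\gamma)\,\varepsilon(\gamma,\beta)=(-1)^{(\beta,\gamma)} .
\end{equation}
Identify the Cartan subalgebra with its dual. By \cite{fk} (see also \cite[\S7.8]{kac}), root vectors can be chosen so that $(X_\alpha,X_{-\alpha})=-1$ and
\begin{equation}\label{rel}
[X_\alpha,X_{-\alpha}]=-\alpha,\qquad[X_\alpha,X_\beta]=\varepsilon(\alpha,\beta)X_{\alpha+\beta}\ \mbox{ if }(\alpha,\beta)=-1,
\end{equation}
while $[X_\alpha,X_\beta]=0$ if $(\alpha,\beta)\geq0$.

For minuscule $\nu$, take an orthonormal basis $\{v_a\}_{a\in W\nu}$, give $v_a$ the weight $a$, and put
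\begin{equation}\label{X}
X_\alpha v_a=\begin{cases}\varepsilon(\alpha,a-\nu)\,v_{a+\alpha}&\mbox{if }(\alpha,a)=-1,\\0&\mbox{otherwise.}\end{cases}
\end{equation}
This is the top layer of the Frenkel--Kac construction. For completeness we check the relations. The vector $X_\alpha X_\beta v_a$ is non-zero exactly when $(\beta,a)=-1$ and $(\alpha,a)=-1-(\alpha,\beta)$, and it then equals
\[
\varepsilon(\alpha,\beta)\,\varepsilon(\alpha+\beta,a-\nu)\,v_{a+\alpha+\beta}.
\]
If $(\alpha,\beta)\geq1$, both $X_\alpha X_\beta$ and $X_\beta X_\alpha$ vanish. If $(\alpha,\beta)=0$, they agree by (\ref{eps}). If $(\alpha,\beta)=-1$, exactly one of them is non-zero on $v_a$ when $(\alpha+\beta,a)=-1$, and neither is otherwise. The second relation in (\ref{rel}) then follows from $\varepsilon(\beta,\alpha)=-\varepsilon(\alpha,\beta)$. If $\beta=-\alpha$, the commutator sends $v_a$ to $-(\alpha,a)v_a$, which is the first relation.

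We have obtained a representation whose weights are the elements of $W\nu$, each with multiplicity one, so it is $V(\nu)$. Formula (\ref{X}) also gives $X_\alpha^*=-X_{-\alpha}$, so the inner product is invariant under a compact form. Since $-X_{-\alpha}$ is dual to $X_\alpha$ under the invariant form, (\ref{omega}) follows.

\begin{thebibliography}{99}

\bibitem{al} I.~Affleck and E.~H. Lieb. A proof of part of Haldane's conjecture on spin chains. \emph{Lett. Math. Phys.}, 12:57--69, 1986.

\bibitem{alon} G.~Alon. Spectral comparison on Specht modules and mixing of the interchange process. arXiv:2610.22151, 2026.

\bibitem{ak} G.~Alon and G.~Kozma. Ordering the representations of $S_n$ using the interchange process. \emph{Canad. Math. Bull.}, 56:13--30, 2013.

\bibitem{btd} T.~Br\"ocker and T.~tom Dieck. \emph{Representations of Compact Lie Groups}. Springer, 1985.

\bibitem{clr} P.~Caputo, T.~M. Liggett and T.~Richthammer. Proof of Aldous' spectral gap conjecture. \emph{J. Amer. Math. Soc.}, 23:831--851, 2010.

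\bibitem{fn} R.~Ferydouni and B.~Nachtergaele. On the spectrum of some Temperley--Lieb spin chains. arXiv:2609.38074, 2026.

\bibitem{fk} I.~B. Frenkel and V.~G. Kac. Basic representations of affine Lie algebras and dual resonance models. \emph{Invent. Math.}, 62:23--66, 1980.

\bibitem{gn} S.~Gozel and P.~Nataf. Spectral mapping theorem between $SU(N)$ and $SU(N_s/N)$ Heisenberg models and exact diagonalization of $SU(4)$ and $SU(7)$ long-range ordered phases on the triangular lattice. arXiv:2610.15162, 2026.

\bibitem{hak04} T.~Hakobyan. The ordering of energy levels for $SU(n)$ symmetric antiferromagnetic chains. \emph{Nucl. Phys. B}, 699:575--594, 2004.

\bibitem{hak10} T.~Hakobyan. Ordering of energy levels for extended $SU(N)$ Hubbard chain. \emph{SIGMA}, 6:024, 2010.

\bibitem{hak15} T.~Hakobyan. Lowest-energy states in parity-transformation eigenspaces of $SO(N)$ spin chain. \emph{Nucl. Phys. B}, 898:248--258, 2015.

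\bibitem{hum} J.~E. Humphreys. \emph{Introduction to Lie Algebras and Representation Theory}. Springer, 1972.

\bibitem{jimbo} M.~Jimbo. A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation. \emph{Lett. Math. Phys.}, 11:247--252, 1986.

\bibitem{kac} V.~G. Kac. \emph{Infinite Dimensional Lie Algebras}. Cambridge University Press, third edition, 1990.

\bibitem{li} Y.-Q. Li. Rigorous results for a hierarchy of generalized Heisenberg models. \emph{Phys. Rev. Lett.}, 87:127208, 2001.

\bibitem{lm1} E.~Lieb and D.~Mattis. Ordering energy levels of interacting spin systems. \emph{J. Math. Phys.}, 3:749--751, 1962.

\bibitem{lm2} E.~Lieb and D.~Mattis. Theory of ferromagnetism and the ordering of electronic energy levels. \emph{Phys. Rev.}, 125:164--172, 1962.

\bibitem{lsm} E.~Lieb, T.~Schultz and D.~Mattis. Two soluble models of an antiferromagnetic chain. \emph{Ann. Phys.}, 16:407--466, 1961.

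\bibitem{marshall} W.~Marshall. Antiferromagnetism. \emph{Proc. Roy. Soc. London A}, 232:48--68, 1955.

\bibitem{mathas} A.~Mathas. \emph{Iwahori--Hecke Algebras and Schur Algebras of the Symmetric Group}. American Mathematical Society, 1999.

\bibitem{nns} B.~Nachtergaele, S.~Ng and S.~Starr. Ferromagnetic ordering of energy levels for $U_q(\mathfrak{sl}_2)$ symmetric spin chains. \emph{Lett. Math. Phys.}, 100:327--356, 2012.

\bibitem{nss} B.~Nachtergaele, W.~Spitzer and S.~Starr. Ferromagnetic ordering of energy levels. \emph{J. Stat. Phys.}, 116:719--738, 2004.

\bibitem{ns} B.~Nachtergaele and S.~Starr. Ferromagnetic Lieb--Mattis theorem. \emph{Phys. Rev. Lett.}, 94:057206, 2005.

\bibitem{prv} K.~R. Parthasarathy, R.~Ranga Rao and V.~S. Varadarajan. Representations of complex semi-simple Lie groups and Lie algebras. \emph{Ann. of Math.}, 85:383--429, 1967.

\bibitem{sst} W.~Spitzer, S.~Starr and L.~Tran. Counterexamples to ferromagnetic ordering of energy levels. \emph{J. Math. Phys.}, 53:043302, 2012.

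\end{thebibliography}

\end{document}
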